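\documentclass[11pt]{article}
\usepackage{amssymb,latexsym}
\usepackage{amsmath}

\title{\large\bf A short proof of PI-representability of\\
finitely generated graded algebras with involution.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\BX}{B\langle X\rangle}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group and $F$ a field of characteristic zero. We give a
short proof that a finitely generated associative $G$-graded PI-algebra with
graded involution has the same graded identities with involution as an algebra
of finite dimension over $F$. Sviridova proved this for
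$G=\mathbb{Z}/q\mathbb{Z}$, where $q$ is a prime or $4$, and conjectured it for
finite abelian groups. Our argument does not use the Kemer index, reduced
algebras, the Phoenix property or a classification of simple algebras. It also
proves Kemer's representability theorem for ordinary identities.
\end{abstract}

\section*{Introduction}

Kemer's solution of the Specht problem \cite{Kem} rests on
{\it PI-representability}: in characteristic zero, the identities of a finitely
generated PI-algebra or PI-superalgebra are those of a finite dimensional one.
This theorem has been extended to gradings by finite groups \cite{AB},
\cite{Svi1}, to involutions \cite{Svi2}, to actions of semisimple Hopf algebras
\cite{Kar} and to superinvolutions \cite{AGK}.

Sviridova \cite{Svi3} considered a grading by a finite abelian group together
with a graded involution. She proved PI-representability under an assumption on
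the form of the simple algebras \cite[Theorem 5.2]{Svi3}. She verified the
assumption for cyclic groups of prime order and of order $4$, which gave her
main result \cite[Theorem 6.2]{Svi3}. The unconditional statement for finite
abelian groups is Conjecture 0.2 of that paper.

All our algebras are associative and need not have a unit. A {\it graded
involution} of a $G$-graded $F$-algebra $A=\bigoplus_{\theta\in G}A_\theta$ is an
$F$-linear anti-automorphism $*$ such that $a^{**}=a$ and
$A_\theta^*=A_\theta$. Put $A_\theta^{\pm}=\{a\in A_\theta\mid a^*=\pm a\}$. A
{\it graded $*$-identity} of $A$ is a polynomial in noncommuting variables
$y_{i\theta},z_{i\theta}$ ($i\in\mathbb{N}$, $\theta\in G$) which vanishes
whenever $y_{i\theta}\in A_\theta^+$ and $z_{i\theta}\in A_\theta^-$. These
polynomials form an ideal $\Id^{gi}(A)$. The term {\it PI-algebra} always refers
to an ordinary polynomial identity. We prove the following.

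\medskip
\noindent{\bf Theorem \ref{main}} \ {\it Let $F$ be a field of characteristic
zero, $G$ a finite group, and $D$ a finitely generated $G$-graded PI-algebra over
$F$ with graded involution. Then $\Id^{gi}(D)=\Id^{gi}(C)$ for some $G$-graded
algebra $C$ with graded involution which is finite dimensional over $F$.}
\medskip

This contains both theorems of \cite{Svi3} quoted above, and the conjecture.

The earlier proofs known to us follow Kemer's scheme; see \cite{AKK} and
\cite{Svi4} for expositions. One attaches an index to a T-ideal and computes it
for reduced (or basic) algebras. One then finds a finite dimensional algebra with
the same index and the same Kemer polynomials as the T-ideal, and deduces the
Phoenix property. Finally, one constructs a representable algebra which detects
these polynomials, and applies induction on the index.

We replace this scheme by successive approximation. Given a T-ideal $\Gamma$,
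consider the finite dimensional algebras which satisfy $\Gamma$, with fixed large
bounds on the dimension of the semisimple part and on the nilpotency degree of
the radical. From a common identity of these algebras we subtract elements of
$\Gamma$, so that the remainder vanishes on larger and larger classes of finite
dimensional algebras. After finitely many steps the remainder lies in $\Gamma$.
A step consists of one alternation (Lemma \ref{alt}) and one use of traces
(Lemma \ref{trace}).

Several tools are taken from Kemer's proof, as presented in \cite{AKK},
\cite{Proc} and \cite{Svi3}: algebras with a free radical, big and small
alternating sets, and the adjunction of traces with the help of Shirshov's
theorem. The absorption of traces by alternating polynomials goes back to
Razmyslov \cite{Razm}. The alternation in Lemma \ref{alt} is that of Kemer's
second lemma. The use of a density theorem in place of a classification of simple
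algebras is also known; see \cite{Razm}, \cite{Gord} and \cite{Kar}. Two changes
make the proof short. First, we alternate a polynomial with coefficients in a
semisimple algebra. This produces elements of $\Gamma$ from a polynomial which is
not yet known to lie in $\Gamma$. Second, we examine the algebra with traces at
one maximal ideal at a time, where Cramer's rule describes its structure.

Section 1 introduces algebras with a group action and states the classical
results that we quote. Sections 2 and 3 concern semisimple and finite dimensional
algebras, and Section 4 concerns traces. The approximation is carried out in
Section 5. In Section 6 we return to gradings and involutions. The field $F$
always has characteristic zero, and {\it in Sections 1--5 it is algebraically
closed}.

\section{Free algebra with a group action.}

Fix a finite group $\Omega$ and a homomorphism $\Omega\to\{1,-1\}$, which divides
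the elements of $\Omega$ into even and odd ones. An {\it $\Omega$-algebra} is an
$F$-algebra with a linear action of $\Omega$, in which even elements act by
automorphisms and odd elements by anti-automorphisms. In Sections 1--5,
``algebra'' means $\Omega$-algebra, and ideals, subalgebras and homomorphisms
respect the action. The word {\it ordinary} indicates that the action is ignored.
We write $J(A)$ for the Jacobson radical of $A$, which is invariant under
$\Omega$.

The free algebra $\FF$ on $X=\{x_1,x_2,\dots\}$ is the ordinary free algebra
without unit on the letters $\omega(x_i)$, $\omega\in\Omega$, with the natural
action. Each letter $\omega(x_i)$ has degree one in $x_i$. Let $\FF_d$ be the
subalgebra generated by $x_1,\dots,x_d$. A {\it T-ideal} is an ideal of $\FF$
stable under all endomorphisms; an example is the ideal $\Id(A)$ of identities of
an algebra $A$. By linearization, a T-ideal $\Gamma$ is generated by its
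multilinear elements. Their values in $A$ span the verbal ideal $\Gamma(A)$, and
$A$ {\it satisfies} $\Gamma$ if $\Gamma(A)=0$.

Apart from textbook algebra, we use three classical results.

\begin{enumerate}
\item[(A)] {\it An ordinary finitely generated PI-algebra $D$ satisfies all
identities of some ordinary finite dimensional algebra.} This is also the
starting point of Kemer's proof; see \cite{AKK}. Indeed, $J(D)^r=0$ for some $r$
by the Razmyslov--Kemer--Braun theorem \cite{Braun}. By Kaplansky's theorem,
$D/J(D)$ satisfies the identities of some $M_k(F)$. By Lewin's theorem
(\cite{Lewin}, \cite[Section 1.9]{GZ}), the $r$-th power of the ideal of
identities of $M_k(F)$ is the ideal of identities of the block triangular
matrices with $r$ diagonal blocks of size $k$.

\item[(B)] (Shirshov \cite{Shir}) {\it For a finitely generated PI-algebra $R$
there are a finite set $W\subseteq R$ and a number $h$ such that $R$ is spanned
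by products of at most $h$ powers of elements of $W$.}

\item[(C)] (Taft \cite{Taft}) {\it A finite dimensional $\Omega$-algebra $A$ has
a decomposition $A=B\oplus J(A)$, where $B$ is an $\Omega$-invariant semisimple
subalgebra.}
\end{enumerate}

\begin{lemma}\label{start}
If $D$ is a finitely generated PI-algebra, then $\Id(A)\subseteq\Id(D)$ for some
finite dimensional algebra $A$.
\end{lemma}
\noindent{\bf Proof.}
We use coinduction, as in \cite{Kar}. Let $A_0$ be the ordinary algebra given by
(A), and let $A$ be the space of functions $a:\Omega\to A_0$. Define
$(ab)(\sigma)$ to be $a(\sigma)b(\sigma)$ for even $\sigma$ and
$b(\sigma)a(\sigma)$ for odd $\sigma$. The rule
$(\omega a)(\sigma)=a(\sigma\omega)$ makes $A$ an $\Omega$-algebra. Evaluation at
$1$ is an ordinary homomorphism $A\to A_0$ which takes $\omega a$ to $a(\omega)$,
and the values $a(\omega)$ can be chosen independently. Hence an identity of $A$,
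read as an ordinary polynomial in the letters $\omega(x_i)$, vanishes on $A_0$.
It therefore vanishes on $D$.
\hfill$\Box$

\section{Semisimple algebras.}

We need two facts about finite dimensional semisimple algebras. The first is an
instance of Weil's rigidity argument \cite{Weil}.

\begin{lemma}\label{finite}
Up to isomorphism, there are finitely many semisimple algebras of each dimension.
\end{lemma}
\noindent{\bf Proof.}
There are finitely many possibilities for the underlying ordinary algebra $B$.
The actions of $\Omega$ on $B$ form an affine algebraic set $Z$, on which the
ordinary automorphism group of $B$ acts by conjugation. A tangent vector to $Z$
at an action $\rho$ has the form
$\omega\mapsto(1+\epsilon\delta_\omega)\rho_\omega$, where $\epsilon^2=0$, the
$\delta_\omega$ are derivations of $B$, and
$\delta_{\sigma\omega}=\delta_\sigma+\rho_\sigma\delta_\omega\rho_\sigma^{-1}$.
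Averaging over $\omega$ gives
$\delta_\sigma=\delta-\rho_\sigma\delta\rho_\sigma^{-1}$, where $\delta$ is the
mean of the $\delta_\omega$. So the vector comes from conjugation by
$1+\epsilon\delta$ and is tangent to the orbit of $\rho$. Thus every orbit is
open in $Z$, and there are finitely many orbits.
\hfill$\Box$

\medskip
A semisimple algebra is the product $B=B_1\times\dots\times B_p$ of its minimal
ideals. The unit $e_i$ of $B_i$ is fixed by $\Omega$. Choose a basis
$b_1,\dots,b_t$ of $B$ such that each $b_k$ lies in one component $B_{i(k)}$.

\begin{lemma}\label{coord}
For each $k$ there is an expression $\ell_k(x)=\sum_j c_j\,\omega_j(x)\,c_j'$,
with $c_j,c_j'\in B_{i(k)}$ and $\omega_j\in\Omega$, such that
$\ell_k(b_k)=e_{i(k)}$ and $\ell_k(b_l)=0$ for $l\ne k$.
\end{lemma}
\noindent{\bf Proof.}
The operators $x\mapsto c\,\omega(x)\,c'$ with $c,c'\in B_i$ annihilate the other
components. On $B_i$ their span is closed under composition, contains the
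identity and acts irreducibly, since an invariant subspace is an ideal. By
Burnside's theorem this span is $\mathrm{End}_F(B_i)$.
\hfill$\Box$

\section{Finite dimensional algebras.}

\begin{definition}
For $t\ge0$ and $s\ge1$, let $\cA_{t,s}$ be the class of finite dimensional
algebras $A$ such that $\dim A/J(A)\le t$ and $J(A)^s=0$. For a T-ideal $\Gamma$
put
\[
I_{t,s}=\bigcap_{A\in\cA_{t,s}}\Id(A),\qquad
\Gamma_{t,s}=\bigcap_{A\in\cA_{t,s},\ \Gamma(A)=0}\Id(A).
\]
Put also $I_{t,0}=\FF$.
\end{definition}

These T-ideals decrease as $t$ and $s$ grow. We have
$\Gamma\subseteq\Gamma_{t,s}$, and $\Gamma_{t,s}=I_{t,s}$ when $\Gamma=0$.

For a semisimple algebra $B$, let $\BX$ be the free product of $B$ and $\FF$ as
algebras without unit. It is spanned by {\it monomials}, that is, products of
letters $\omega(x_i)$ and of coefficients from $B$. The coefficients have degree
zero. Elements of $\BX$ can be evaluated in any algebra containing $B$.

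The ideal $\Gamma(\BX)$ is spanned by the values of multilinear polynomials of
$\Gamma$ at monomials, so it is multihomogeneous. If we replace each occurrence
of a coefficient in these monomials by a new variable, we obtain the following.
\begin{enumerate}
\item[$(\dagger)$] Every multilinear element of $\Gamma(\BX)$ is a sum of
elements obtained from multilinear polynomials of $\Gamma$ by substituting
elements of $B$ for some of the variables.
\end{enumerate}

\begin{lemma}\label{test}
Let $\Gamma$ be a T-ideal, $t\ge0$ and $s\ge1$.
\begin{enumerate}
\item $\Gamma_{t,s}=\Id(C)$ for some finite dimensional algebra $C$.
\item Let $f\in\Gamma_{t,s}$ be multilinear, and let $B$ be semisimple with
$\dim B\le t$. Suppose that $w$ is obtained from $f$ by substituting elements of
$B$ for some variables, so that fewer than $s$ variables remain. Then
$w\in\Gamma(\BX)$. In particular, $w=0$ if $f\in I_{t,s}$.
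\end{enumerate}
\end{lemma}
\noindent{\bf Proof.}
Let $U\subseteq\BX$ be generated by $B$ and $x_1,\dots,x_s$. Let $C_B$ be the
quotient of $U$ by $\Gamma(U)$ and by all monomials of degree at least $s$. It is
finite dimensional, belongs to $\cA_{t,s}$ and satisfies $\Gamma$. Let $C$ be the
product of the $C_B$ over the finitely many semisimple $B$ of dimension at most
$t$ (Lemma \ref{finite}). Then $\Gamma_{t,s}\subseteq\Id(C)$.

Take any multilinear $f\in\Id(C)$ and form $w$ as in part 2. After renaming its
variables, $w$ lies in $U$ and vanishes in $C_B$. Since $\Gamma(U)$ is
homogeneous and $\deg w<s$, we get $w\in\Gamma(U)$. This proves part 2.

Now let $A=B\oplus J(A)\in\cA_{t,s}$ satisfy $\Gamma$, and evaluate the same $f$
at elements of $B\cup J(A)$. If at least $s$ arguments lie in $J(A)$, the value
is zero. Otherwise it is a value of some $w$ as above, so it lies in
$\Gamma(A)=0$. Hence $\Id(C)\subseteq\Gamma_{t,s}$.
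\hfill$\Box$

\begin{definition}
Let $t,n\ge1$ and $s\ge0$. A polynomial has type $(t;s;n)$ if it is multilinear
and is alternating in each of $s+n$ disjoint sets of variables: $s$ big sets of
$t+1$ variables and $n$ small sets of $t$ variables. It may involve other
variables as well.
\end{definition}

Suppose that such a polynomial has a nonzero value at elements of $B\cup J(A)$,
where $A=B\oplus J(A)$. Then each alternating set with more than $\dim B$
variables receives an element of $J(A)$. In particular,
\begin{equation}\label{deep}
\mbox{every polynomial of type $(t;s;n)$ lies in $I_{t-1,n}$.}
\end{equation}

\begin{lemma}\label{alt}
Let $\Gamma$ be a T-ideal, and let $L$ be the T-ideal generated by the
polynomials of type $(t;s;n)$ which belong to $\Gamma$. Then
\[
\Gamma_{t,s+1}\cap I_{t,s}\cap I_{t-1,s+1}\subseteq L_{t,s+1}.
\]
\end{lemma}
\noindent{\bf Proof.}
Let $f$ be a multilinear element of the left side, and let
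$A=B\oplus J\in\cA_{t,s+1}$, where $J=J(A)$. It suffices to show that the values
of $f$ in $A$ lie in $L(A)$. We use the notation of Section 2 and put
$e_0=1-e_1-\dots-e_p$, where $1$ is an adjoined unit. By linearity we need only
consider a value $a\ne0$ at arguments each of which lies in some $B_i$ or in some
$e_iJe_j$ ($0\le i,j\le p$). Call an argument in $e_iJe_j$ with $i\ne j$ a
{\it bridge} with {\it ends} $i$ and $j$.

Since $J^{s+1}=0$ and $f\in I_{t,s}$, Lemma \ref{test} shows that exactly $s$
arguments lie in $J$. Denote them by $r_1,\dots,r_s$. Replacing them by variables
$y_1,\dots,y_s$, we obtain $w\in\BX$ with $w(r_1,\dots,r_s)=a$. Again by Lemma
\ref{test},
\begin{equation}\label{w}
w\in\Gamma(\BX),\qquad w|_{y_j=b}=0\quad(b\in B,\ 1\le j\le s).
\end{equation}

Since $f\in I_{t-1,s+1}$, we have $\dim B=t$. Moreover, each $B_i$ contains an
argument, because $f$ vanishes on the subalgebra $\prod_{j\ne i}B_j\oplus J$. If
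$i\ge1$ is not an end of a bridge, then $e_i$ commutes with all arguments and
with their images under $\Omega$. As one argument lies in $B_i$, this gives
$e_ia=a$. So for each $i=1,\dots,p$ we can choose a place in the expression
$w(r_1,\dots,r_s)$ where inserting $e_i$ does not change the value: immediately
to the left or to the right of a bridge, or in front of $w$.

Take new variables $x_{mk}$, where $1\le m\le s+n$ and $1\le k\le t$. Insert each
factor $\ell_k(x_{mk})$ from Lemma \ref{coord} at the place chosen for $i(k)$.
The result is a multilinear element
\[
w'=q_0\,w(q_1y_1q_1',\dots,q_sy_sq_s')\in\Gamma(\BX).
\]
Here $q_j$ and $q_j'$ are possibly empty products of the inserted factors, and
for $j\ge1$ both are empty unless $r_j$ is a bridge. Let $w''$ be the alternating
sum of $w'$ over all permutations within each of the sets
\[
\{x_{m1},\dots,x_{mt},y_m\}\quad(m\le s),\qquad
\{x_{m1},\dots,x_{mt}\}\quad(m>s).
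\]
Write $w'$ as in $(\dagger)$. Alternating the polynomials of $\Gamma$ that occur
gives polynomials of $\Gamma$ of type $(t;s;n)$. Hence $w''\in L(\BX)$.

Evaluate $w''$ at $x_{mk}=b_k$, $y_j=r_j$. The identity permutation contributes
$a$, and every other term is zero:
\begin{itemize}
\item If a bridge $r_j$ is moved, a factor $\ell_k(r_j)$ appears. It is zero,
because $e_i\,\omega(r_j)\,e_i=\omega(e_ir_je_i)=0$ for all $i\ge1$ and all
$\omega$.
\item If some $r_j$ which is not a bridge is moved, then the $j$-th argument of
$w$ lies in $B$, and the term vanishes by (\ref{w}).
\item If no $r_j$ is moved, a factor $\ell_k(b_l)=0$ with $l\ne k$ appears.
\end{itemize}
Thus $a$ is a value of $w''$, and $a\in L(A)$.
\hfill$\Box$

\section{Algebras with traces.}

The next lemma is a special case of the Nullstellensatz with nilpotents of
Eisenbud and Hochster \cite{EH}. We include a proof.

\begin{lemma}\label{null}
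Let $T$ be an ordinary finitely generated commutative $F$-algebra with unit, and
$M$ a finitely generated $T$-module. There is $k\ge1$ such that
$\bigcap_{\mm}\mm^kM=0$, where $\mm$ runs over the maximal ideals of $T$.
\end{lemma}
\noindent{\bf Proof.}
By primary decomposition we may assume that $M\ne0$ and that each element of $T$
acts on $M$ injectively or nilpotently. We may also assume that $M$ is faithful.
By Noether normalization, $T$ is finite over a polynomial subring $S$. Then $M$
is a torsion-free $S$-module with finitely many generators, say $k$. It embeds in
a free $S$-module, so $\bigcap_{\mathfrak n}\mathfrak nM=0$, where $\mathfrak n$
runs over the maximal ideals of $S$. Each $M/\mathfrak nM$ is a $T$-module of
dimension at most $k$ over $F$. It is therefore a direct sum of modules, each
annihilated by some $\mm^k$. Hence $\bigcap_{\mm}\mm^kM\subseteq\mathfrak nM$ for
every $\mathfrak n$.
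\hfill$\Box$

\begin{lemma}\label{trace}
Let $L$ be a T-ideal generated by polynomials of type $(t;s;n)$. For every $d$
there is $N\ge1$ such that
\[
\FF_d\cap L_{t,s+1}\cap I_{t-1,N}\subseteq L+I_{t,s+1}.
\]
\end{lemma}
\noindent{\bf Proof.}
The algebra $R=\FF_d/(\FF_d\cap I_{t,s+1})$ embeds in a direct product
$P=\prod_\lambda A_\lambda$ of algebras from $\cA_{t,s+1}$. Regard $P$ as an
algebra over the ring $K=\prod_\lambda F$, and put
$\cJ=\prod_\lambda J(A_\lambda)$, so that $\cJ^{s+1}=0$. For $a\in P$, let
$\tr(a)\in K$ have as its $\lambda$-th coordinate the trace of left
multiplication by $a_\lambda$ on $A_\lambda/J(A_\lambda)$. The map $\tr$ is
$K$-linear, and $\tr(ab)=\tr(ba)$.

\medskip
\underline{Three relations.} For arbitrary elements of $P$ we have
\begin{gather}
a^{t+1}+c_1(a)a^t+\dots+c_t(a)a\in\cJ,\label{CH}\\
\sum_{i=0}^t(-1)^i\det\bigl(\tr(u_jv_l)\bigr)_{0\le j\le t,\ j\ne i;\ 1\le l\le t}
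\;u_i\in\cJ,\label{Cramer}\\
\tr(a)\,g(u_1,\dots,u_t,\dots)=\sum_{i=1}^t g(u_1,\dots,au_i,\dots,u_t,\dots).
\label{absorb}
\end{gather}
Here the $c_i(a)$ are the polynomials without constant term in
$\tr(a),\dots,\tr(a^t)$ given by Newton's formulas. In (\ref{absorb}), $g$ is any
polynomial of type $(t;s;n)$, and $u_1,\dots,u_t$ occupy one of its small sets.

These relations are checked in each factor $A=A_\lambda$, where
$\dim A/J(A)\le t$. Relation (\ref{CH}) follows from the Cayley--Hamilton theorem
in the regular representation of $A/J(A)$. Relation (\ref{Cramer}) holds because,
modulo $J(A)$, the sum is an alternating function of $t+1$ elements of $A/J(A)$.
For (\ref{absorb}), recall that each of the $s$ big sets requires a radical
argument. Hence $g$ vanishes if some $u_i$ lies in $J(A)$. As a function of
$u_1,\dots,u_t$, it is therefore an alternating $t$-linear map on $A/J(A)$. This
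map is zero if $\dim A/J(A)<t$, and otherwise it is the determinant times a fixed
vector. In both cases (\ref{absorb}) follows.

\medskip
\underline{Adjoining the traces.} The algebra $R$ is finitely generated and
satisfies a power of the standard identity of degree $t+1$. Choose $W\subseteq R$
as in (B), and put $T_0=F[\tr(w^j)\mid w\in W,\ 1\le j\le t]\subseteq K$. Raising
(\ref{CH}) to the power $s+1$ shows that the elements of $W$ are integral over
$T_0$. Hence $T_0R=T_0a_1+\dots+T_0a_m$ for some $a_i\in R$. Put
\[
T=T_0[\tr(a_1),\dots,\tr(a_m)],\qquad E=TR=Ta_1+\dots+Ta_m.
\]
Then $\tr(E)\subseteq T$. Since $T$ is generated by traces of elements of $R$,
relation (\ref{absorb}) gives $T\,L(R)=L(R)$. By multilinearity,
$L(E)=T\,L(R)=L(R)$. So the algebra $M=E/L(E)$ satisfies $L$ and contains
$R/L(R)$.

By Lemma \ref{null} there is $k$ such that $M$ embeds in the product of the
algebras $Q=M/\mm^kM$, taken over the maximal ideals $\mm$ of $T$. If $T$ has
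$\nu$ generators over $F$, then $\dim T/\mm^k\le k^\nu$. Thus $\dim Q<N$ for all
$\mm$, where $N=mk^\nu+1$.

Let $f\in\FF_d\cap L_{t,s+1}\cap I_{t-1,N}$. We will show that $f$ is an identity
of every $Q$. Then $f$ is an identity of $R/L(R)$, and evaluation at the images
of $x_1,\dots,x_d$ gives $f\in L+I_{t,s+1}$, as required.

\medskip
\underline{One maximal ideal.} If $\dim Q/J(Q)<t$, then $Q\in\cA_{t-1,N}$, and
$f$ vanishes on $Q$. Suppose that $\dim Q/J(Q)\ge t$. Let $J'$ be the image of
$E\cap\cJ$ in $Q$. Then $(J')^{s+1}=0$, and the ideal $J'+\mm Q$ is nilpotent.

Consider the symmetric bilinear form $(u,v)\mapsto\tr(uv)+\mm$ on $E$, with
values in $T/\mm=F$. Its kernel is an ordinary two-sided ideal. If $u$ is in the
kernel, then $\tr(u^j)\in\mm$ for all $j\ge2$. By (\ref{CH}) with $a=u^2$, the
image of $u^{2t+2}$ in $Q$ lies in $J'+\mm Q$. So the image of the kernel in $Q$
is a nil ideal, and is contained in $J(Q)$. It follows that the form has rank at
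least $t$.

Choose $u_1,\dots,u_t,v_1,\dots,v_t\in E$ with
$\det(\tr(u_jv_l))\notin\mm$. Relation (\ref{Cramer}), with $u_0\in E$ arbitrary,
shows that the images of $u_1,\dots,u_t$ span $Q$ modulo $J'+\mm Q$. This
nilpotent ideal thus has codimension at most $t$, so it equals $J(Q)$. By (C),
\[
Q=B\oplus(J'+\mm Q),
\]
where $B$ is semisimple of dimension $t$. The subalgebra $A=B\oplus J'$ belongs
to $\cA_{t,s+1}$ and satisfies $L$, so $f\in\Id(A)$. Finally, $Q=A+\mm Q$ and
$\mm^kQ=0$ imply $Q=TA$. Hence $Q$ and $A$ have the same multilinear identities,
and $f\in\Id(Q)$.
\hfill$\Box$

\section{Identities of finitely generated algebras.}

\begin{lemma}\label{approx}
Let $\Gamma$ be a T-ideal and $d\ge1$. For all $t\ge0$ and $n\ge1$ there is
$N\ge1$ such that
\[
\FF_d\cap\Gamma_{t,N}\subseteq\Gamma+I_{t,n}.
\]
\end{lemma}
\noindent{\bf Proof.}
We use induction on $t$. The algebra $\FF_d/(\Gamma(\FF_d)+\FF_d^n)$ belongs to
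$\cA_{0,n}$ and satisfies $\Gamma$, and $\FF_d^n\subseteq I_{0,n}$. So for $t=0$
we can take $N=n$.

Let $t\ge1$. We first choose numbers $n=N_n\le N_{n-1}\le\dots\le N_0$ such that,
for $0\le s<n$,
\begin{equation}\label{step}
\FF_d\cap\Gamma_{t,s+1}\cap I_{t,s}\cap I_{t-1,N_s}\subseteq
\Gamma+\bigl(I_{t,s+1}\cap I_{t-1,N_{s+1}}\bigr).
\end{equation}
Suppose that $N_{s+1}$ has been chosen. Let $L$ be the T-ideal generated by the
polynomials of type $(t;s;N_{s+1})$ in $\Gamma$. By (\ref{deep}),
$L\subseteq\Gamma\cap I_{t-1,N_{s+1}}$. Let $N_s$ be the larger of $N_{s+1}$ and
the number given by Lemma \ref{trace} for $L$. Take $f$ in the left side of
(\ref{step}). Since $N_s\ge s+1$, Lemma \ref{alt} gives $f\in L_{t,s+1}$. By
Lemma \ref{trace}, $f-g\in I_{t,s+1}$ for some $g\in L$. Both $f$ and $g$ lie in
$I_{t-1,N_{s+1}}$, which proves (\ref{step}).

By the induction hypothesis there is $N\ge N_0$ such that
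\begin{equation}\label{ind}
\FF_d\cap\Gamma_{t-1,N}\subseteq\Gamma+I_{t-1,N_0}.
\end{equation}
Put $V=\FF_d\cap\Gamma_{t,N}$. Suppose that an element of $V$ is written as
$g+h$, with $g\in\Gamma$ and $h$ in some T-ideal. Setting $x_i=0$ for $i>d$, we
may assume that $g,h\in\FF_d$, and then $h\in V$ because
$\Gamma\subseteq\Gamma_{t,N}$.

Now let $f\in V$. By (\ref{ind}), $f$ is congruent modulo $\Gamma$ to an element
of $V\cap I_{t,0}\cap I_{t-1,N_0}$. Applying (\ref{step}) repeatedly, we find
that it is congruent to an element of $V\cap I_{t,s}\cap I_{t-1,N_s}$ for
$s=1,\dots,n$. The case $s=n$ gives $f\in\Gamma+I_{t,n}$.
\hfill$\Box$

\begin{theorem}\label{omega}
Let $F$ be algebraically closed of characteristic zero, and let $D$ be a finitely
generated $\Omega$-algebra which is a PI-algebra. Then $\Id(D)=\Id(C)$ for some
finite dimensional $\Omega$-algebra $C$.
\end{theorem}
\noindent{\bf Proof.}
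Let $D$ have $d$ generators, and put $\Gamma=\Id(D)$. By Lemma \ref{start},
$I_{t,n}\subseteq\Gamma$ for some $t$ and $n$. By Lemma \ref{approx},
$\FF_d\cap\Gamma_{t,N}\subseteq\Gamma$ for some $N$. So $D$ is a homomorphic
image of $\FF_d/(\FF_d\cap\Gamma_{t,N})$, and it satisfies $\Gamma_{t,N}$. Hence
$\Gamma=\Gamma_{t,N}$, and Lemma \ref{test} provides $C$.
\hfill$\Box$

\medskip
For $\Omega=\{1\}$ this is Kemer's representability theorem.

\section{PI-representability of graded algebras with involution.}

\begin{theorem}\label{main}
Let $F$ be a field of characteristic zero, $G$ a finite group, and $D$ a finitely
generated $G$-graded PI-algebra over $F$ with graded involution. Then
$\Id^{gi}(D)=\Id^{gi}(C)$ for some $G$-graded algebra $C$ with graded involution
which is finite dimensional over $F$.
\end{theorem}
\noindent{\bf Proof.}
\underline{Abelian $G$, algebraically closed $F$.} Let $\Omega$ be the direct
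product of the character group of $G$, whose elements are even, and a group of
order two with an odd generator $*$. A character $\chi$ acts on the component of
degree $\theta$ as the scalar $\chi(\theta)$. In this way $G$-graded algebras $A$
with graded involution are exactly the $\Omega$-algebras, and the spaces
$A_\theta^\pm$ are the common eigenspaces of $\Omega$. Decompose
$x_i=\sum_\theta(y_{i\theta}+z_{i\theta})$ into eigenvectors. These $2|G|$
eigenvectors form a basis of the span of the letters $\omega(x_i)$. This change
of variables identifies $\Id(A)$ with $\Id^{gi}(A)$, so Theorem \ref{omega}
applies.

\medskip
\underline{Abelian $G$, arbitrary $F$.} Let $\bar F$ be the algebraic closure of
$F$. Then $\bar D=D\otimes_F\bar F$ is a finitely generated PI-algebra over
$\bar F$, so it has the same graded $*$-identities as a finite dimensional
$\bar F$-algebra $\bar C$. Choose a basis of $\bar C$ in the union of the spaces
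$\bar C_\theta^\pm$. Its structure constants generate a finite extension $F'$ of
$F$. The $F'$-span $C$ of this basis is a graded algebra with graded involution,
of finite dimension over $F$. For a multilinear polynomial with coefficients in
$F$, being a graded $*$-identity of $C$, of $\bar C$, of $\bar D$ and of $D$ are
equivalent conditions. Hence $\Id^{gi}(C)=\Id^{gi}(D)$. This already covers the
representability statements of \cite{Svi3}.

\medskip
\underline{Arbitrary $G$.} If $a\in D_\theta$, $b\in D_\xi$ and $ab\ne0$, then
$(ab)^*=b^*a^*$ is a nonzero element of $D_{\theta\xi}\cap D_{\xi\theta}$, so
$\theta\xi=\xi\theta$. Suppose now that $a_1\cdots a_m\ne0$, where
$a_i\in D_{\theta_i}$. For $i<j$, the element $\theta_i$ commutes with
$\theta_{i+1}\cdots\theta_{j-1}$ and with $\theta_{i+1}\cdots\theta_j$, and hence
with $\theta_j$.

Choose finitely many generators of $D$ in the spaces $D_\theta^\pm$. For an
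abelian subgroup $H\le G$, let $D^H$ be the subalgebra generated by those whose
degrees lie in $H$. The space $D_\theta^\pm$ is spanned by the elements
$u\pm u^*$, where $u$ is a product of generators of total degree $\theta$. If a
multilinear polynomial has a nonzero value at such elements, then all generators
involved occur in one nonzero product. Their degrees therefore commute, and all
arguments lie in one $D^H$. Thus $\Id^{gi}(D)=\bigcap_H\Id^{gi}(D^H)$.

By the abelian case, each $D^H$ has the same graded $*$-identities as a finite
dimensional $H$-graded algebra $C^H$ with graded involution. This remains true
when both are regarded as $G$-graded, with zero components outside $H$. We take
$C=\prod_HC^H$.
\hfill$\Box$

\end{document}
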